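\documentclass[aps,prl,reprint,groupedaddress]{revtex4-1}
\usepackage{amsmath}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{A conservation-law bound on the kaon freeze-out temperature at RHIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Net-kaon fluctuations and strange hadron yields have been interpreted, within the ideal hadron resonance gas model, as evidence that strange hadrons freeze out at a temperature $T_s$ about 10--15 MeV above the temperature $T_l$ of light hadrons. We derive an upper bound on this gap in the same model. Conservation of baryon number and entropy forces $\sinh(\mu_B/T)$ to grow between the two freeze-outs by at least a factor $\exp[390\,\mathrm{MeV}\,(1/T_l-1/T_s)]$. This holds for any strange spectrum, and for any non-strange spectrum that meets three explicit conditions. We extend the bound to include entropy production, and express it through net-kaon and net-$\Lambda$ observables for arbitrary decays and acceptance. Published RHIC parameters miss the required factor by $0.22\pm0.04$ in the logarithm, and the $\bar\Lambda/\Lambda$ ratios at 19.6--39 GeV give $T_s-T_l\le3\pm3$ MeV. Within this model, the reported temperatures are therefore inconsistent with two stages of one isentropic expansion.
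\end{abstract}

\maketitle

\section{Introduction}

The Quark Gluon Plasma formed at the Relativistic Heavy Ion Collider (RHIC) turns into hadrons through a cross-over \cite{Aoki}, located near 156 MeV at small baryon density \cite{Tpc}. Soon afterwards the hadronic abundances stop changing. The temperature and baryon chemical potential of this chemical freeze-out are obtained by comparing yields or fluctuations with the Hadron Resonance Gas (HRG) model \cite{Andronic}. Since a cross-over does not single out one temperature, it has been proposed that strange hadrons freeze out before light ones \cite{Bellwied13,Chatterjee}.

Bellwied \textit{et al.} \cite{Source} supported this flavor hierarchy with the net-kaon mean-over-variance ratio $M/\sigma^2$ measured by STAR \cite{STARK}. They started from the light freeze-out points fixed by net-proton and net-charge fluctuations \cite{Alba14}, moved along lattice QCD isentropes, and found that kaons require temperatures 10--15 MeV higher. The gap persisted when probabilistic decays and antihyperon-to-hyperon ratios were included \cite{Bluhm}, and when the resonance list was enlarged \cite{Alba20}. Fits to yields gave $T_l=150.2\pm2.6$ MeV and $T_s=165.1\pm2.7$ MeV at $\mu_B=0$ \cite{Flor}. Missing strange resonances \cite{Bazavov14}, pion-nucleon interactions \cite{Smatrix} and late annihilation \cite{Steinheimer} have been suggested as alternatives.

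If the two freeze-outs are stages of one expansion, conservation laws must connect them. Sollfrank and Heinz noted that an early sequential model for SPS data implicitly created entropy between its two stages \cite{Sollfrank}. Bugaev \textit{et al.} imposed the conservation laws numerically in fits to yields \cite{Bugaev}, which is the work closest to ours. The lattice isentropes of Refs.~\cite{Source,Alba20,Flor} serve a similar purpose. However, they keep strange hadrons in equilibrium below $T_s$, and they belong to a different equation of state from the one used to extract the temperatures. The consistent description is partial chemical equilibrium \cite{Bebie}, which has also been used to study baryon annihilation \cite{VK,Sharma}. All these calculations depend on a chosen particle list.

In this paper we turn the conservation laws into an inequality that holds for a whole class of lists. Between $T_s$ and $T_l$ antinucleons continue to annihilate, while antihyperons are frozen. We prove a lower bound on the resulting change of $\mu_B/T$. We then show that net-kaon and net-$\Lambda$ data limit $T_s-T_l$ from above, and we compare the bound with RHIC results. All numbers come from the closed formulas below or from published values; no new fit or simulation is performed.

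\section{Methodology}

We use the ideal HRG with Boltzmann statistics and $\mu_Q=0$, and write $b=\mu_B/T$ and $u=\mu_S/T$. (The physical $\mu_Q$ shifts $b$ by about one per cent at both freeze-outs, which we neglect.) Species $i$ has density $z_i\exp(B_ib+S_iu)$ and mean energy $e_i$, where
\begin{equation}
z_i=\frac{d_iT^3}{2\pi^2}x_i^2K_2(x_i),\qquad
\frac{e_i}{T}=3+x_i\frac{K_1(x_i)}{K_2(x_i)}
\label{zi}
\end{equation}
and $x_i=m_i/T$. Its specific heat $c_i=de_i/dT$ lies between $3/2$ and $3$.

Let $z$ be the sum of $z_i$ over the non-strange baryons, without antiparticles, and let $e_N$ be their mean energy. We define
\begin{equation}
w=\frac{e_N}{T}=\frac{d\ln z}{d\ln T},\quad
c_N=\frac{de_N}{dT}=\langle c_i\rangle+\frac{\mathrm{Var}(e_i)}{T^2},
\label{cN}
\end{equation}
with averages weighted by $z_i$. Let $s_M(T)$ be the entropy density of the non-strange mesons. At $b=0$ the whole non-strange gas has entropy density $s_L=s_M+2z(w+1)$ and inverse squared speed of sound
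\begin{equation}
\nu_L=\frac{d\ln s_L}{d\ln T}
=3+\frac{\sum_id_ix_i^4K_2(x_i)}{\sum_id_ix_i^3K_3(x_i)}.
\label{nuL}
\end{equation}
These sums include the antibaryons.

We work in the window $145\le T\le165$ MeV, and require the following of the particle list:
\begin{enumerate}
\item[(i)] It contains the baryons of Table~\ref{list}, and any other non-strange baryon is heavier than 1.4 GeV.
\item[(ii)] $\nu_L\le7$.
\item[(iii)] $c_N\le16$.
\end{enumerate}
Nothing is required of the strange spectrum. Condition (ii) allows the non-strange gas to be as soft as full QCD at its softest point, where the squared speed of sound is about 0.145 \cite{EoS}. Condition (iii) allows almost three times the value $c_N\approx5.6$ of the established states.

\begin{table}[t]
\caption{Reference list of established non-strange hadrons up to about 2 GeV \cite{PDG}. Neighboring states are grouped at a common mass, and $d$ is the total degeneracy of the group.}
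\label{list}
\begin{ruledtabular}
\begin{tabular}{lrrrrrrrr}
\multicolumn{9}{c}{Mesons}\\
$m$ (MeV)&138&548&777&990&1265&1440&1690&1920\\
$d$&3&1&12&8&48&36&73&71\\ \hline
\multicolumn{9}{c}{Baryons}\\
$m$ (MeV)&939&1232&1440&1525&1610&1690&1920&\\
$d$&4&16&4&12&24&64&120&
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
\caption{The first three rows follow from Eqs.~(\ref{zi})--(\ref{nuL}) and Table~\ref{list}. The last is $s_1=-\chi_{11}^{BS}/\chi_2^S$ from the central lattice values of Ref.~\cite{Bollweg}, with $\chi_2^S=2\chi_{11}^{QS}-\chi_{11}^{BS}$.}
\label{thermo}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$T$ (MeV)&145&150&155&160&165\\ \hline
$e_N$ (MeV)&1455&1483&1511&1539&1567\\
$\nu_L$&6.02&6.17&6.31&6.43&6.53\\
$100\,z/s_L$&0.773&0.881&0.990&1.100&1.210\\
$s_1$&0.185&0.210&0.232&0.250&0.265
\end{tabular}
\end{ruledtabular}
\end{table}

The reference list satisfies these conditions throughout the window. Its $s_L$ is a sum of terms proportional to $K_3(m/T)$, each log-convex in $1/T$. Hence $T\nu_L=-d\ln s_L/d(1/T)$ increases with $T$, and Table~\ref{thermo} gives $\nu_L\le6.53\times165/160<6.8$ also between the tabulated points. Its baryon energies $e_i$ span less than 1 GeV, so Eq.~(\ref{cN}) gives $c_N<3+(500/145)^2<15$.

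Condition (i) bounds $e_N$ from below. For the reference list, $e_N-7T\ge419$ MeV at the left end of each 5 MeV interval in Table~\ref{thermo}. Since $c_N>3/2$, this quantity falls by less than 27.5 MeV across an interval. Any additional baryon has $e_i>1.6$ GeV and can only raise the mean. Thus every admissible list obeys
\begin{equation}
e_N-7T\ge E_0\equiv390\ \mathrm{MeV}.
\label{E0}
\end{equation}

We now describe sequential freeze-out for a comoving cell of fixed net baryon number. At $T_s$ the cell has volume $V_s$, and the number $N_j$ of each strange species is fixed from then on. At $T_l\le T_s$ the cell has volume $V_l$. All species then share the temperature $T_l$, but only the non-strange ones are in chemical equilibrium. We allow an entropy increase $\Delta\mathcal S\ge0$ between the two points, measured by
\begin{equation}
\delta=\frac{\Delta\mathcal S}{V_s\,s_M(T_s)}.
\end{equation}
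The isentropic assumption of Ref.~\cite{Source} corresponds to $\delta=0$.

Because the hyperon numbers are fixed, the net number of non-strange baryons, $D=2Vz\sinh b$, is conserved by itself. The values $b_s$ and $b_l$ at the two freeze-outs are therefore related by
\begin{equation}
R\equiv\frac{\sinh b_l}{\sinh b_s}=\frac{V_s\,z(T_s)}{V_l\,z(T_l)}.
\label{R}
\end{equation}
Our central result is that, for every admissible list, for $0<b_l\le1.5$ and for both temperatures in the window,
\begin{equation}
(1+\delta)R\ \ge\ \frac{(z/s_L)_{T_s}}{(z/s_L)_{T_l}}\ \ge\
\exp\Big[\frac{E_0}{T_l}-\frac{E_0}{T_s}\Big].
\label{main}
\end{equation}

To prove it, consider the entropy $\mathcal S(T,V)$ of the cell at fixed $D$ and $N_j$. The number of non-strange baryons plus antibaryons is $N=2Vz\cosh b=[D^2+4(Vz)^2]^{1/2}$, so that
\begin{equation}
dN=\frac{2Vz}{\cosh b}\,(d\ln V+w\,d\ln T).
\label{dN}
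\end{equation}
The non-strange baryons and the frozen species contribute $Ne_N+\sum_jN_je_j$ to the energy and $T(N+\sum_jN_j)$ to $PV$. The relation $T\,d\mathcal S=dE+P\,dV$ then reads
\begin{align}
d\mathcal S={}&\Big(Vs_M+N+\sum_jN_j\Big)d\ln V+w\,dN\nonumber\\
&+\Big(VTs_M'+Nc_N+\sum_jN_jc_j\Big)d\ln T,
\label{dS}
\end{align}
where a prime denotes $d/dT$.

Choose a function $\nu(T)$ with $\nu_L\le\nu\le7$. Starting from $(T_l,V_l)$, follow the auxiliary curve $d\ln V=-\nu\,d\ln T$ up to $T_s$, where it reaches a volume $V_*$. This curve need not be the physical trajectory. We insert Eq.~(\ref{dN}) in Eq.~(\ref{dS}) and use $\nu_Ls_L=Ts_M'+2z(w^2+c_N)$. Along the curve this gives
\begin{align}
\frac1V\frac{d\mathcal S}{d\ln T}={}&(\nu_L-\nu)s_L+\sum_j\frac{N_j}{V}(c_j-\nu)\nonumber\\
&+2z(\cosh b-1)\Big[c_N-\nu-\frac{w(w-\nu)}{\cosh b}\Big].
\label{key}
\end{align}

None of the three terms is positive. For the first this is the choice of $\nu$, and for the second it follows from $c_j<3<\nu_L$. For the third, note that $d\ln(Vz)/d\ln T=w-\nu>0$. Hence $b$ decreases along the curve, and $\cosh b\le\cosh1.5<2.36$. Equation~(\ref{E0}) gives $w-7>2.36$. The combination $\nu+w(w-\nu)/\cosh b$ decreases with $\nu$, so
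\begin{equation}
\nu+\frac{w(w-\nu)}{\cosh b}\ge7+\frac{w(w-7)}{\cosh b}>7+w>16\ge c_N.
\end{equation}

It follows that
\begin{equation}
\mathcal S(T_s,V_*)\le\mathcal S(T_l,V_l)=\mathcal S(T_s,V_s)+\Delta\mathcal S.
\end{equation}
Equations~(\ref{dN}) and (\ref{dS}) show that $(\partial\mathcal S/\partial V)_T\ge s_M$, and therefore $V_*\le(1+\delta)V_s$. With Eq.~(\ref{R}),
\begin{equation}
(1+\delta)R\ge\frac{V_*\,z(T_s)}{V_l\,z(T_l)}
=\exp\int_{T_l}^{T_s}(w-\nu)\,\frac{dT}{T}.
\end{equation}
The choice $\nu=\nu_L$ gives the first inequality in Eq.~(\ref{main}), and $w-\nu_L\ge E_0/T$ gives the second. This completes the proof.

The first inequality becomes an equality for $\delta=0$, $b\to0$ and $N_j\to0$. It is thus the best isentropic bound that is independent of the baryon and strange densities. If strange resonances remain in equilibrium with their ground states, as in $K^*\leftrightarrow K\pi$, then $j$ labels whole families. Taking $\nu=7$ shows that the exponential bound still holds, provided each family has $c_j\le7$.

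Next we relate $b_s$ to observables. For primordial particles $M/\sigma^2=\tanh(\mu_i/T)$ \cite{Alba15}, and decays are usually added through a table of branching ratios \cite{Begun,Bluhm}. An inequality needs much less. Let $k$ be the net number of accepted kaons produced by one primordial hadron. We assume that decays are independent, that the acceptance is charge symmetric, and that $0\le2u\le b_s$, with $u$ taken at $T_s$. The flow is arbitrary, and the cuts act on the decay products. For Poisson-distributed parents with means $N_i$,
\begin{align}
M&=\sum(N_i-N_{\bar\imath})\langle k\rangle_i,\nonumber\\
\sigma^2&=\sum(N_i+N_{\bar\imath})\langle k^2\rangle_i+\sigma_0^2.
\label{decay}
\end{align}
The sums run over particle-antiparticle pairs, labeled so that $\langle k\rangle_i\ge0$. The term $\sigma_0^2\ge0$ comes from self-conjugate parents.

Since $k$ is an integer, $\langle k\rangle_i\le\langle k^2\rangle_i$. The ratio of the contributions of one pair to $M$ and to $\sigma^2$ is then at most $\max[0,\tanh(\mu_i/T)]$. Mesons have $\mu_i/T\le u$, and antibaryons have $\mu_i/T\le\max(0,3u-b_s)\le u$. The ratio can therefore exceed $\tanh u$ only for baryons that produce more $K^+$ than $K^-$, through rare decays such as $N(1650)\to\Lambda K^+$. If these pairs supply a fraction $f_K$ of the variance, then
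\begin{equation}
(M/\sigma^2)_K\le(1-f_K)\tanh u+f_K.
\label{ceiling}
\end{equation}

The same argument applies to net-$\Lambda$, with $u$ replaced by $b_s-u$. The only exceptional parents are now the non-strange baryons, whose share we call $f_\Lambda$. In particular, weak feed-down from $\Xi$ and $\Omega$ needs no correction. For $h=K,\Lambda$ we define
\begin{equation}
y_h=\artanh\frac{(M/\sigma^2)_h-f_h}{1-f_h}.
\end{equation}
Then $y_K\le u$ and $y_\Lambda\le b_s-u$. For $y_K+y_\Lambda>0$, Eq.~(\ref{main}) yields
\begin{equation}
\frac1{T_l}-\frac1{T_s}\le\frac1{E_0}\ln\frac{(1+\delta)\sinh b_l}{\sinh(y_K+y_\Lambda)}.
\label{gap}
\end{equation}

One may replace $\sigma^2$ everywhere by the summed yield of particles and antiparticles, because $|k|$ never exceeds their total number. That version involves only means, so it does not rely on Poisson statistics. For $f_h=0$ it has $2y_K=\ln(K^+/K^-)$ and $2y_\Lambda=\ln(\Lambda/\bar\Lambda)$. A single freeze-out without decays gives $b_l=y_K+y_\Lambda$, the relation familiar from quark counting \cite{Bialas}. Equation~(\ref{gap}) states how strongly a temperature gap must break it.

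So far we have not used strangeness neutrality. It makes $\mu_S/\mu_B$ sensitive to the temperature \cite{Bazavov14}, and it lets us eliminate the kaons. Let $n_K$ and $n_q$ be the densities at zero chemical potential of $S=1$ mesons and of $S=-q$ baryons. The net strangeness density is proportional to
\begin{equation}
F(u)=n_K\sinh u-\sum_{q=1}^3q\,n_q\sinh(b_s-qu),
\end{equation}
which increases with $u$. To leading order its root is $u=s_1b_s$, where $s_1=\sum qn_q/(n_K+\sum q^2n_q)=-\chi_{11}^{BS}/\chi_2^S$. For $s_1\le1/3$ and $n_3\le n_1$, both amply satisfied, the exact root obeys
\begin{equation}
s_1b_s\le u\le b_s/2.
\label{neutral}
\end{equation}

The upper bound holds because $F(b_s/2)=(n_K-n_1+3n_3)\sinh(b_s/2)$ is positive for $s_1<1/2$. For the lower bound put $g(x)=\sinh x/x$ and $a=s_1b_s$. The definition of $s_1$ gives
\begin{equation}
F(a)=-b_s\sum_qq\,n_q(1-qs_1)\,[g(b_s-qa)-g(a)].
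\end{equation}
The $q=2$ term of the sum is non-negative. The $q=1$ term is at least $2n_1[g(a)-1]$, because $b_s-a\ge2a$ and $g(2a)-1\ge4[g(a)-1]$. The $q=3$ term is negative only if $s_1>1/4$, and is then at least $-\frac34n_3[g(a)-1]$. Hence $F(a)\le0$, as required. Combining Eqs.~(\ref{main}) and (\ref{neutral}) with $y_\Lambda\le b_s-u$, we obtain
\begin{equation}
y_\Lambda\le Y\equiv[1-s_1(T_s)]\,\arsinh\frac{(1+\delta)\sinh b_l}{\exp(E_0/T_l-E_0/T_s)}.
\label{Y}
\end{equation}

\section{Results}

We set $\delta=0$ unless stated otherwise. For $T_l=150$ MeV and $T_s=160$ MeV, Eq.~(\ref{main}) requires $R>1.17$ for every admissible list, and $R>1.24$ for the reference list. A gap of 10 MeV thus implies a markedly smaller $\mu_B/T$ for strange hadrons than for light ones.

This has a direct consequence for the kaons. Suppose that the strange spectrum reproduces the lattice values of $s_1$. Let $u_0$ be the value of $\mu_S/T$ for a single freeze-out at the light point. To leading order in $\mu_B$,
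\begin{equation}
\frac{u}{u_0}=\frac{s_1(T_s)}{s_1(T_l)}\,\frac1R.
\end{equation}
For $T_l=150$ MeV and $T_s=155$, 160 and 165 MeV, the first factor is 1.11, 1.19 and 1.26. The factor $1/R$ cancels this growth, leaving $u/u_0\le1.02$, 1.01 and 1.00 for every admissible list. For the reference list the limits are 0.98, 0.96 and 0.92. With $T_l=145$ MeV the general limit is at most 1.06. An earlier freeze-out therefore hardly raises the ceiling (\ref{ceiling}) on the net-kaon ratio, and can lower it. Moreover, at fixed $b_l$ and $y_\Lambda$, a larger net-kaon $M/\sigma^2$ makes the gap allowed by Eq.~(\ref{gap}) \emph{smaller}.

\begin{table*}[t]
\caption{Light freeze-out parameters from Ref.~\cite{Alba14} and strange ones from Ref.~\cite{Flor}, in MeV. $R$ is computed from Eq.~(\ref{R}), $R_{\min}=\exp(E_0/T_l-E_0/T_s)$, and $W=\ln(R/R_{\min})$. An isentropic sequential freeze-out requires $W\ge0$.}
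\label{test}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\sqrt{s_{NN}}$ (GeV)&$T_l$&$\mu_{B,l}$&$T_s$&$\mu_{B,s}$&$R$&$R_{\min}$&$W$\\ \hline
200&$146.8\pm1.2$&$24.3\pm0.6$&$163.2\pm2.6$&$25.7\pm10.3$&1.05&1.31&$-0.22\pm0.41$\\
62.4&$149.9\pm0.5$&$66.4\pm0.6$&$164.2\pm3.6$&$66.7\pm21.0$&1.10&1.25&$-0.13\pm0.33$\\
39&$151.2\pm0.8$&$99.9\pm1.4$&$164.4\pm2.6$&$116.0\pm11.7$&0.93&1.23&$-0.28\pm0.12$\\
27&$148.5\pm0.7$&$140.4\pm1.4$&$160.4\pm1.7$&$156.0\pm7.9$&0.96&1.22&$-0.231\pm0.068$\\
19.6&$148.4\pm1.6$&$192.5\pm3.9$&$160.7\pm2.0$&$206.5\pm8.3$&1.01&1.22&$-0.187\pm0.070$
\end{tabular}
\end{ruledtabular}
\end{table*}

In Table~\ref{test} we test the published hierarchy against Eq.~(\ref{main}). The light points are those used in Ref.~\cite{Source}. The strange points come from the ideal-HRG fits of Ref.~\cite{Flor}, whose temperatures agree with the net-kaon ones. At every energy $R$ is compatible with one, whereas the bound requires more than 1.2. Treating all quoted errors as independent, we find the weighted mean
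\begin{equation}
\overline W=-0.218\pm0.044,
\end{equation}
almost five standard deviations below the allowed region. Correlations between energies would reduce this significance, but the 27 GeV point alone lies 3.4 standard deviations below it. Restoring consistency at the central value would need $\delta\ge0.24$.

The two sets of points refer to slightly different centralities, 0--5\% and 0--10\%, and weak decays may affect the net-proton data. As a check, we replace the light points by the $\pi Kp$ fits of Ref.~\cite{Flor}. These use the same centrality as the strange fits and are corrected for weak feed-down. The result is $\overline W=-0.22\pm0.09$, with the same central value and twice the error.

\begin{table}[t]
\caption{The measured $y_\Lambda=\frac12\ln(\Lambda/\bar\Lambda)$ and its upper bound $Y$ from Eq.~(\ref{Y}), for gaps of 0, 5 and 10 MeV. The light points are those of Table~\ref{test}, and $s_1$ is interpolated linearly in Table~\ref{thermo}.}
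\label{lambda}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\sqrt{s_{NN}}$ (GeV)&$\bar\Lambda/\Lambda$&$y_\Lambda$&$Y(0)$&$Y(5)$&$Y(10)$\\ \hline
39&0.347&$0.53\pm0.08$&0.519&0.469&0.428\\
27&0.236&$0.72\pm0.06$&0.754&0.684&0.625\\
19.6&0.148&$0.96\pm0.06$&1.035&0.949&0.874
\end{tabular}
\end{ruledtabular}
\end{table}

Equation~(\ref{Y}) limits the gap without any fit to strange yields. Table~\ref{lambda} uses the ratios of the STAR mid-rapidity yields in 0--5\% central collisions \cite{STARS}. We assign them errors of 16\%, 12\% and 12\%, about what results if the systematic errors of $\Lambda$ and $\bar\Lambda$ are independent. This is conservative, since those errors largely cancel in the ratio. The weighted mean of $y_\Lambda-Y$ must not be positive. For gaps of 0, 5 and 10 MeV it is $-0.04$, $0.03$ and $0.09$, each with an error of $0.04$. A gap common to the three energies is therefore bounded by
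\begin{equation}
T_s-T_l\le3\pm3\ \mathrm{MeV}.
\end{equation}
Here we set $f_\Lambda=\delta=0$; each per cent in either adds about 0.5 MeV. This test shares data with the previous one, so the two should not be combined.

Both tests are driven by the energies from 19.6 to 39 GeV. The parameters at 62.4 and 200 GeV are too uncertain to decide the question there. At 200 GeV, Eq.~(\ref{Y}) predicts $\bar\Lambda/\Lambda\ge0.82$ for a gap of 15 MeV, while a single freeze-out allows values down to 0.77. A measurement at the per cent level could separate the two. We have used mean yields and have not evaluated Eq.~(\ref{gap}) with the measured variances \cite{STARK,STARL}, which would first need a correction for exact charge conservation.

\section{Conclusions}

We derived a lower bound on the growth of $\mu_B/T$ between a strange and a light chemical freeze-out. It holds at finite baryon density, for any strange spectrum and a broad class of non-strange ones, and it includes entropy production explicitly. Together with an inequality for resonance decays, it turns net-kaon and net-$\Lambda$ measurements into an upper limit on the temperature gap. The published RHIC parameters with a 10--15 MeV gap violate the isentropic bound, and the $\bar\Lambda/\Lambda$ ratios limit the gap to $3\pm3$ MeV.

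These statements refer to the ideal HRG, the model in which the gap was extracted, with a uniform source and no net baryon transport between the freeze-outs. The proof does not cover interactions beyond resonance formation, which probably weaken the bound. Between 150 and 160 MeV, $z/T^3$ grows by a factor 1.55 for the reference list, while the lattice $\chi_2^B$ and $\chi_{11}^{BQ}$ grow by 1.48 and 1.28 \cite{Bollweg}. If such effects are invoked, however, both temperatures must be extracted again with them included.

Our result also does not remove the tension between proton and hyperon yields in single-temperature fits. It shows that, in the ideal HRG, an early freeze-out of strange hadrons cannot resolve that tension without also separating the values of $\mu_B/T$ in the two sectors. At 19.6--39 GeV the published parameters show no such separation.

\begin{thebibliography}{99}
\bibitem{Aoki} Y. Aoki \textit{et al.}, Nature \textbf{443}, 675 (2006).
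\bibitem{Tpc} A. Bazavov \textit{et al.} (HotQCD), Phys. Lett. B \textbf{795}, 15 (2019).
\bibitem{Andronic} A. Andronic, P. Braun-Munzinger, K. Redlich and J. Stachel, Nature \textbf{561}, 321 (2018).
\bibitem{Bellwied13} R. Bellwied, S. Borsanyi, Z. Fodor, S. D. Katz and C. Ratti, Phys. Rev. Lett. \textbf{111}, 202302 (2013).
\bibitem{Chatterjee} S. Chatterjee, R. M. Godbole and S. Gupta, Phys. Lett. B \textbf{727}, 554 (2013).
\bibitem{Source} R. Bellwied, J. Noronha-Hostler, P. Parotto, I. Portillo Vazquez, C. Ratti and J. M. Stafford, Phys. Rev. C \textbf{99}, 034912 (2019), arXiv:1805.00088.
\bibitem{STARK} L. Adamczyk \textit{et al.} (STAR), Phys. Lett. B \textbf{785}, 551 (2018).
\bibitem{Alba14} P. Alba \textit{et al.}, Phys. Lett. B \textbf{738}, 305 (2014), Table 1.
\bibitem{Bluhm} M. Bluhm and M. Nahrgang, Eur. Phys. J. C \textbf{79}, 155 (2019).
\bibitem{Alba20} P. Alba \textit{et al.}, Phys. Rev. C \textbf{101}, 054905 (2020).
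\bibitem{Flor} F. A. Flor, G. Olinger and R. Bellwied, Phys. Lett. B \textbf{814}, 136098 (2021), arXiv:2009.14781, Table 2.
\bibitem{Bazavov14} A. Bazavov \textit{et al.}, Phys. Rev. Lett. \textbf{113}, 072001 (2014).
\bibitem{Smatrix} A. Andronic \textit{et al.}, Phys. Lett. B \textbf{792}, 304 (2019).
\bibitem{Steinheimer} J. Steinheimer, J. Aichelin and M. Bleicher, Phys. Rev. Lett. \textbf{110}, 042501 (2013).
\bibitem{Sollfrank} J. Sollfrank and U. Heinz, arXiv:nucl-th/9505004, Sec.~9.1.
\bibitem{Bugaev} K. A. Bugaev \textit{et al.}, EPL \textbf{104}, 22002 (2013), arXiv:1308.3594.
\bibitem{Bebie} H. Bebie, P. Gerber, J. L. Goity and H. Leutwyler, Nucl. Phys. B \textbf{378}, 95 (1992).
\bibitem{VK} V. Vovchenko and V. Koch, Phys. Lett. B \textbf{835}, 137577 (2022).
\bibitem{Sharma} R. Sharma, C. Jena and V. Vovchenko, arXiv:2601.20065.
\bibitem{EoS} A. Bazavov \textit{et al.} (HotQCD), Phys. Rev. D \textbf{90}, 094503 (2014).
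\bibitem{PDG} C. Patrignani \textit{et al.} (Particle Data Group), Chin. Phys. C \textbf{40}, 100001 (2016).
\bibitem{Bollweg} D. Bollweg \textit{et al.} (HotQCD), Phys. Rev. D \textbf{104}, 074512 (2021), arXiv:2107.10011, Tables II and IV.
\bibitem{Alba15} P. Alba \textit{et al.}, Phys. Rev. C \textbf{92}, 064910 (2015).
\bibitem{Begun} V. V. Begun \textit{et al.}, Phys. Rev. C \textbf{74}, 044903 (2006).
\bibitem{Bialas} A. Bialas, Phys. Lett. B \textbf{442}, 449 (1998).
\bibitem{STARS} J. Adam \textit{et al.} (STAR), Phys. Rev. C \textbf{102}, 034909 (2020).
\bibitem{STARL} J. Adam \textit{et al.} (STAR), Phys. Rev. C \textbf{102}, 024903 (2020).
\end{thebibliography}

\end{document}
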